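\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{conjecture}{Conjecture}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}

\title{Inapproximability of Robust Network Design\\ without the PCP Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In robust network design, capacities are reserved on the links of an undirected network so that every demand vector of a given polytope admits a fractional routing, which may depend on that vector. Al-Najjar, Ben-Ameur and Leguay proved that, unless $P=NP$, the minimum congestion has no constant-factor approximation. Their proof rests on the PCP theorem. We give a short and elementary proof that starts from the NP-completeness of 3-coloring instead. The gap is created inside the uncertainty polytope, from the fact that two polynomials of small degree rarely agree. It is then amplified in a series-parallel network, where the analysis consists of one telescoping sum and one family of cuts. The same instances give their $\Omega(\frac{\log n}{\log\log n})$ lower bound under ETH. They also give both results for linear costs, with no need for Lagrange relaxation or the ellipsoid method.
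\end{abstract}

\maketitle

\section{Introduction}

A network operator has to install capacity before knowing the traffic that it will carry. Robust network design models this situation by listing the plausible demand vectors through linear inequalities, and by asking for capacities that suffice for all of them \cite{BK05}.

Let $G=(V(G),E(G))$ be an undirected graph with $n$ vertices. We are given a set of commodities, each joining two vertices, and a polytope $\D$ of non-negative demand vectors. A routing of $d\in\D$ splits the demand of each commodity among paths joining its endpoints. The load of an edge is the total amount sent on the paths that contain it. We denote by $\U(\D)$ the set of reservations $u\in\mathbb{R}^{E(G)}$ such that every $d\in\D$ has a routing with load at most $u_e$ on each edge $e$. The routing is thus fractional and \emph{dynamic}: it is chosen once $d$ is known.

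Given capacities $c_e>0$ or costs $\lambda_e\ge 0$, the \emph{minimum congestion} and \emph{linear cost} problems are respectively
\[
\min_{u\in\U(\D)}\ \max_{e\in E(G)}\frac{u_e}{c_e}
\qquad\text{and}\qquad
\min_{u\in\U(\D)}\ \sum_{e\in E(G)}\lambda_e u_e .
\]
An $\alpha$-approximation algorithm is only required to return a number between the optimum and $\alpha$ times the optimum.

Al-Najjar, Ben-Ameur and Leguay \cite{ABL21} showed that neither problem has a constant-factor approximation unless $P=NP$. They obtain a first gap from the PCP theorem, enlarge it by a recursive construction, and pass from congestion to costs through the equivalence of separation and optimization. This paper shows that the first and the last of these tools can be dispensed with. The reason is that the inequalities describing $\D$ are satisfied exactly. Consistency conditions that a PCP verifier would have to test can simply be imposed.

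\subsection{Our contributions}

\begin{itemize}
\item We give a new proof of the main result of \cite{ABL21} (Theorem 2.1 there), including its bound on the size of the polytope. Besides the NP-completeness of 3-coloring, we use only Bertrand's postulate and basic facts on polynomials. The main new ingredient is Lemma~\ref{lem:gap}, which takes the place of the PCP theorem.

\item We shorten the analysis of the recursive network. Every demand vector is routed by one explicit formula, so the extreme points of the uncertainty set no longer have to be determined.

\item In our instances, the cuts that certify a large congestion partition the edge set. The same reduction therefore handles linear costs directly, even when all costs are equal to $1$.

\item We also recover the ETH lower bound, and the hardness result for two given paths per commodity. For the latter we get the explicit ratio $16/15$.
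\end{itemize}

\subsection{Related work}

Computing an optimal reservation in an undirected graph is coNP-hard \cite{COSS07}. A ratio of $O(\log n)$ is achievable for congestion by R\"acke's oblivious routing \cite{Racke08}, and for linear costs by an argument of Gupta reported in \cite{Chekuri07}. The survey \cite{Chekuri07} raised the question of a constant ratio, which was settled in \cite{ABL21}. Directed graphs are treated in \cite{ABL22}. To our knowledge, the proof in \cite{ABL21} was so far the only one for undirected graphs.

Several ideas below come from \cite{ABL21}: the recursive series-parallel network, the nesting of scaled copies of a polytope, the use of a cut crossed by demands of all levels, and the gadget of Section~\ref{sec:two}. We prove all the properties of them that we need. We do not revisit the degree-dependent bound of \cite{ABL21}, nor the other consequences of its Lagrangian reduction.

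Lemma~\ref{lem:gap} combines two classical devices. The first is the low-degree extension of a table, which goes back to the early work on proof checking \cite{BFL91,BFLS91}. The second is the relaxation of a code by local distributions with consistent marginals, as in \cite{SA90,FWK05}. Local distributions on low-degree extensions also appear in no-signaling proofs \cite{KRR14}. Our counting argument is a probabilistic form of the usual computation of the distance of a tensor code. We need neither a low-degree test, nor arithmetization, nor proof composition. Tensor codes were used in a different way in \cite{BGR25} to prove, without PCPs, that the nearest codeword and minimum distance problems are hard to approximate.

\section{From 3-coloring to minimum congestion}
\label{sec:main}

We prove the following statement, in which $\psi$ is a vector of auxiliary variables and the size of a linear system is the length of its binary encoding.

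\begin{theorem}[\cite{ABL21}]
\label{thm:main}
If $P\neq NP$, then for no constant $\alpha$ does the minimum congestion problem have a polynomial-time $\alpha$-approximation. This remains true when $\D=\{d:\exists\psi,\ Ad+B\psi\le b\}$ is given by a system of size polynomial in $|V(G)|$.
\end{theorem}

The reduction is summarized in the next lemma. Throughout, $H$ is a graph with $N\ge2$ vertices. Deciding whether $H$ is 3-colorable is NP-complete \cite{GJS76}.

\begin{lemma}
\label{lem:red}
There is an absolute constant $C$ with the following property. Given $H$ and an integer $\gamma\ge1$, one can build a series-parallel graph $G$ with $n$ vertices, $N^\gamma\le n\le N^{C\gamma}$, a set of commodities and a polytope $\D=\{d:\exists\psi,\ Ad+B\psi\le b\}$ such that:
\begin{itemize}
\item if $H$ is 3-colorable, every $u\in\U(\D)$ satisfies $\sum_{e}u_e\ge\gamma\,|E(G)|$;
\item otherwise, the reservation $u_e=8$ for all $e$ belongs to $\U(\D)$.
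\end{itemize}
The running time and the size of the system are $O(n^C)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $\alpha$, fix an integer $\gamma>8\alpha$. Apply Lemma~\ref{lem:red}, which takes polynomial time, and set $c_e=1$ for all $e$. The optimal congestion is at least $\gamma$ if $H$ is 3-colorable, and at most $8$ otherwise. An $\alpha$-approximation thus returns at least $\gamma$ exactly when $H$ is 3-colorable.
\end{proof}

To prove Lemma~\ref{lem:red}, we first build a polytope with a constant gap. It contains $0$--$1$ points when $H$ is 3-colorable, and otherwise all its points are far from integral. We write $\F=\{0,\dots,q-1\}$ for the field of integers modulo a prime $q$.

\begin{lemma}
\label{lem:gap}
Given $H$, one can compute in polynomial time a prime $q$, a set $Z$ with $M\ge N$ elements, and a linear system in variables $(y,\mu)$, where $q\le M\le N^{O(1)}$. The solutions of the system form a non-empty polytope, whose projection $P\subseteq[0,1]^{Z\times\F}$ on $y$ has the following properties.
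\begin{itemize}
\item[(a)] If $H$ is 3-colorable, there is a map $f:Z\to\F$ such that, for every $r\in\F$, the indicator vector of $\{(z,f(z)+r):z\in Z\}$ belongs to $P$.
\item[(b)] Otherwise, every $y\in P$ satisfies $\sum_{z\in Z}\bigl(1-\max_{a\in\F}y_{z,a}\bigr)\ge M/8$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $k$ be the least positive integer with $k^k\ge N+4k^2$, so that $k\log k=O(\log N)$. By Bertrand's postulate there is a prime $q$ with $2k^2\le q\le4k^2$. Put $Z=\F^k$. Then $N\le M=q^k\le(2k)^{2k}=N^{O(1)}$.

Add to $H$ a clique of $q-3$ new vertices, each adjacent to every vertex of $H$. The resulting graph $H'$ is $q$-colorable if and only if $H$ is 3-colorable. It has at most $k^k$ vertices, which we identify with distinct points of the grid $\{0,\dots,k-1\}^k\subseteq Z$.

A \emph{line} is a set of $q$ points of $Z$ obtained by fixing all coordinates but one. Let $\Pi$ be the set of univariate polynomials over $\F$ of degree less than $k$. We view $g\in\Pi$ as a function on a line by evaluating it at the free coordinate. The system requires, for each line $L$, that $(\mu_{L,g})_{g\in\Pi}$ be a probability distribution, and that
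\begin{align}
y_{z,a}&=\sum_{g\in\Pi:\ g(z)=a}\mu_{L,g} &&\text{for all lines $L$, $z\in L$ and $a\in\F$},\label{eq:marg}\\
y_{v,a}+y_{v',a}&\le1 &&\text{for all $vv'\in E(H')$ and $a\in\F$}.\label{eq:edge}
\end{align}
There are $kq^{k-1}\le M$ lines and $|\Pi|=M$, so the system has polynomial size. All variables lie in $[0,1]$. Uniform distributions give a solution, with $y_{z,a}=1/q$.

\smallskip
\emph{Proof of (a).} Take a proper coloring of $H'$ with colors in $\F$. By Lagrange interpolation on the grid, it extends to a polynomial $f$ on $Z$ of degree less than $k$ in each variable. For any $r$, the map $f+r$ also colors $H'$ properly, and its restriction to each line $L$ belongs to $\Pi$. Putting all the mass of $\mu_L$ on this restriction gives the required point of $P$.

\smallskip
\emph{Proof of (b).} Let $(y,\mu)$ be a solution. For $z\in Z$, put
\[
m(z)=\max_a y_{z,a},\qquad \sigma(z)=1-\sum_a y_{z,a}^2 .
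\]
Since $y_{z,\cdot}$ is a probability distribution, $m(z)^2\le\sum_a y_{z,a}^2\le m(z)$. Hence
\begin{equation}
1-m(z)\le\sigma(z)\le2\,(1-m(z)).\label{eq:compare}
\end{equation}
If every vertex $v$ of $H'$ had a color $a$ with $y_{v,a}>1/2$, these colors would form a proper coloring by \eqref{eq:edge}. So there is a point $z^*$ with $m(z^*)\le 1/2$, and thus $\sigma(z^*)\ge1/2$.

We now spread this inequality over $Z$. Fix a line $L$ and draw $g,g'$ independently from $\mu_L$. By \eqref{eq:marg}, we have $\sigma(z)=\Pr[g(z)\ne g'(z)]$ for every $z\in L$. Two distinct members of $\Pi$ differ on at least $q-k$ points of $L$. Therefore
\begin{equation}
\sum_{z'\in L}\sigma(z')\ \ge\ (q-k)\Pr[g\ne g']\ \ge\ (q-k)\,\sigma(z)\qquad\text{for all }z\in L.\label{eq:line}
\end{equation}
Let $Z_i$ be the set of points that agree with $z^*$ in their last $k-i$ coordinates, so that $Z_0=\{z^*\}$ and $Z_k=Z$. The set $Z_i$ is the disjoint union of the lines in direction $i$ through the points of $Z_{i-1}$. By \eqref{eq:line}, the sum of $\sigma$ over $Z_i$ is at least $q-k$ times its sum over $Z_{i-1}$. Consequently,
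\[
\sum_{z\in Z}\sigma(z)\ \ge\ \frac{(q-k)^k}{2}\ \ge\ \frac M2\Bigl(1-\frac{k^2}{q}\Bigr)\ \ge\ \frac M4 ,
\]
and (b) follows from the upper bound in \eqref{eq:compare}.
\end{proof}

We now turn the gap $1/8$ into the ratio $\gamma/8$.

\begin{proof}[Proof of Lemma~\ref{lem:red}]
Take $q$, $Z$, $M$ and $P$ from Lemma~\ref{lem:gap}. We label edges by words over the alphabet $Z\times\F$. The length of a word $w$ is $|w|$, and $w(z,a)$ is $w$ followed by the letter $(z,a)$.

\smallskip
\emph{The graph.} Start from one edge, labeled by the empty word $\varepsilon$, and perform $\gamma$ rounds of the following operation. Each edge $w$, with ends $s_w$ and $t_w$, is replaced by $M$ internally disjoint paths from $s_w$ to $t_w$, one for each $z\in Z$. Path $z$ has $q$ edges, labeled $w(z,0),\dots,w(z,q-1)$ in this order. The edges of the final graph $G$ are the $(qM)^\gamma$ words of length $\gamma$. The graph is connected and the last round creates at least $|E(G)|/2$ vertices. Hence $|E(G)|/2\le n\le|E(G)|+1$, which gives the stated bounds on $n$.

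\smallskip
\emph{The demands.} Each word $w$ with $|w|<\gamma$ is a commodity between $s_w$ and $t_w$. We introduce a variable $p_w\ge0$ for each word with $|w|\le\gamma$, and define $\D$ by $p_\varepsilon=1$ and
\begin{equation}
d_w=M^{\gamma-|w|}\,p_w,\qquad \bigl(p_{w(z,a)}\bigr)_{z\in Z,\,a\in\F}\in p_w\cdot P\qquad(|w|<\gamma).\label{eq:D}
\end{equation}
The last condition is expressed by a fresh copy of the system of Lemma~\ref{lem:gap} whose constant terms are multiplied by $p_w$. This is also valid for $p_w=0$, because that system defines a non-empty bounded set. There are fewer than $|E(G)|$ copies, each of size $N^{O(1)}$. The total size and the running time are thus $n^{O(1)}$, with an exponent independent of $\gamma$.

\smallskip
\emph{Case 1: $H$ is not 3-colorable.} For each commodity $w$ and each $z\in Z$, there are $M^{\gamma-|w|-1}$ edge-disjoint paths from $s_w$ to $t_w$ that use only edges with a prefix of the form $w(z,a)$, $a\in\F$. This is clear for $|w|=\gamma-1$. For a shorter word, each $w(z,a)$ has by induction $M^{\gamma-|w|-1}$ paths in total, and we concatenate them for $a=0,\dots,q-1$.

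Let $d\in\D$, with $p$ as in \eqref{eq:D}. On each of the paths associated with $w$ and $z$, send the non-negative amount
\[
8\Bigl(p_w-\max_{a}p_{w(z,a)}\Bigr).
\]
By Lemma~\ref{lem:gap}(b), commodity $w$ ships at least $M^{\gamma-|w|-1}\cdot Mp_w=d_w$, and any excess can be dropped. Now let $e$ be an edge, with prefixes $\varepsilon=w_0,w_1,\dots,w_\gamma=e$. Only the commodities $w_0,\dots,w_{\gamma-1}$ use $e$, each through at most one path. The load of $e$ is therefore at most
\[
\sum_{j=0}^{\gamma-1}8\,(p_{w_j}-p_{w_{j+1}})\ \le\ 8p_\varepsilon\ =\ 8 .
\]

\emph{Case 2: $H$ is 3-colorable.} Take $f$ from Lemma~\ref{lem:gap}(a) and fix $r\in\F^\gamma$. Call a word $(z_1,a_1)\cdots(z_j,a_j)$ \emph{selected} if $a_i=f(z_i)+r_i$ for all $i\le j$. There are $M^j$ selected words of length $j$. Set $p_w=1$ for selected words and $p_w=0$ for the others. By (a), this defines a vector $d\in\D$. Its total demand is $\sum_{j<\gamma}M^jM^{\gamma-j}=\gamma M^\gamma$.

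We place the vertices on two sides, round by round, so that $s_w$ and $t_w$ are on different sides exactly when $w$ is selected. First put $s_\varepsilon$ and $t_\varepsilon$ on different sides. When a non-selected edge is replaced, put the new vertices on the side of its two ends. When a selected edge $w$ is replaced, each new path contains exactly one selected edge. Put the vertices before that edge on the side of $s_w$, and those after it on the side of $t_w$.

The resulting cut of $G$ is the set $K_r$ of selected words of length $\gamma$. It separates the endpoints of every commodity with positive demand, so
\[
\sum_{e\in K_r}u_e\ge\gamma M^\gamma\qquad\text{for all }u\in\U(\D).
\]
Each edge $(z_1,a_1)\cdots(z_\gamma,a_\gamma)$ lies in exactly one $K_r$, the one with $r_i=a_i-f(z_i)$. Summing over the $q^\gamma$ values of $r$ gives $\sum_e u_e\ge\gamma\,|E(G)|$.
\end{proof}

\section{A lower bound of order $\frac{\log n}{\log\log n}$}

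Letting $\gamma$ grow with $N$ gives a stronger bound under a stronger assumption. Logarithms are in base $2$.

\begin{conjecture}[Exponential Time Hypothesis \cite{IP01,IPZ01}]
\label{conj:eth}
For some $\delta>0$, satisfiability of 3-SAT formulas with $m$ clauses cannot be decided in time $O(2^{\delta m})$.
\end{conjecture}

\begin{theorem}[\cite{ABL21}]
\label{thm:eth}
If Conjecture~\ref{conj:eth} holds, there is a constant $\kappa>0$ such that minimum congestion has no polynomial-time $\kappa\frac{\log n}{\log\log n}$-approximation.
\end{theorem}

\begin{proof}
The standard reduction \cite{GJS76} turns a formula with $m$ clauses into a graph $H$ with $N=O(m)$ vertices that is 3-colorable if and only if the formula is satisfiable. Apply Lemma~\ref{lem:red} with $\gamma=\lceil\sqrt N\rceil$ and unit capacities. Then $\log n\le C\gamma\log N$ and $\log\log n\ge\log\gamma\ge\frac12\log N$, so that $\frac{\log n}{\log\log n}\le2C\gamma$. For $\kappa=1/(17C)$, the approximation ratio is less than $\gamma/8$. We could then decide satisfiability in time $n^{O(1)}=2^{O(\sqrt m\log m)}$, against the conjecture.
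\end{proof}

\section{The case of linear costs}

Lemma~\ref{lem:red} bounds the total reservation from below, and not only its largest entry. No further reduction is therefore needed.

\begin{theorem}
Theorems~\ref{thm:main} and~\ref{thm:eth} also hold for the linear cost problem, even on series-parallel graphs with $\lambda_e=1$ for all $e$.
\end{theorem}

\begin{proof}
In the instances of Lemma~\ref{lem:red}, the optimal cost divided by $|E(G)|$ is at least $\gamma$ if $H$ is 3-colorable, and at most $8$ otherwise. These are the two bounds on congestion used in both proofs.
\end{proof}

\section{Two given paths per commodity}
\label{sec:two}

Suppose finally that each commodity comes with a list of allowed paths. The PCP theorem is used in \cite{ABL21} to rule out some constant ratio for lists of size two. Lemma~\ref{lem:gap} can replace it here as well.

\begin{theorem}
If $P\ne NP$, neither problem can be approximated in polynomial time within a constant ratio $\alpha<16/15$, even when each commodity has at most two allowed paths.
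\end{theorem}

\begin{proof}
Take an edge $e_0=st$ of capacity $7M/8$ and cost $1$. For each $z\in Z$, add a path $Q_z$ of $q$ edges $e_{z,a}$, $a\in\F$, each of capacity $1$ and cost $1/q$. Join one end of $Q_z$ to $s$ and the other to $t$ by edges of capacity $1$ and cost $0$. The ends of $e_{z,a}$ form a commodity that must use this edge. Its demand is $y_{z,a}$, where $y$ ranges over $P$. The ends of $Q_z$ form a commodity of demand $1$, which may use $Q_z$ or the three-edge path through $e_0$.

If $H$ is not 3-colorable, the latter commodity sends $\max_a y_{z,a}$ through $e_0$ and the rest along $Q_z$. By Lemma~\ref{lem:gap}(b), all capacities are respected. The congestion is thus at most $1$, and the cost is at most $15M/8$.

If $H$ is 3-colorable, the demand vectors given by Lemma~\ref{lem:gap}(a) force
\[
u_{e_0}+\sum_{z\in Z}u_{e_{z,f(z)+r}}\ge2M\qquad\text{for every }r\in\F .
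\]
The edges in this inequality have total capacity $15M/8$, so the congestion is at least $16/15$. Averaging over $r$ shows that the cost is at least $2M$.
\end{proof}

\end{document}
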